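\documentclass[letterpaper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nbd}{nbd}
\DeclareMathOperator{\minelts}{minelts}
\DeclareMathOperator{\ccw}{ccw}

\begin{document}

\title{The rank function of a positroid and crossing exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A positroid is the matroid of a real matrix with nonnegative maximal minors. McAlmon and Oh proved that the rank of any set in a positroid is the least of a family of upper bounds indexed by non-crossing partitions. We give a short proof of their theorem. Take any basis that meets the set in as many elements as possible. Either this basis attains the bound of the one-block partition, or one of its exchanges, drawn as a chord of the circle, cuts the set into two pieces whose ranks add. Positivity is used once, in a three-term Pl\"ucker relation.
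\end{abstract}

\section{Introduction}

Requiring the maximal minors of a real matrix to be nonnegative strongly restricts which of them can vanish. The matroids that arise are called positroids. Postnikov \cite{Postnikov} used them to index the cells of the totally nonnegative Grassmannian, and encoded them by Grassmann necklaces and by decorated permutations.

Much of the structure of a positroid is governed by the cyclic order of its ground set. Its bases are cut out by rank conditions on cyclic intervals \cite{Oh}, and its connected components form a non-crossing partition \cite{ARW}. A circuit never crosses a cocircuit disjoint from it \cite{daSilva,ARW2}. Bonin \cite{Bonin} gave a related non-crossing condition on connected flats, and Lam and Postnikov \cite{LP} described normal fans of polypositroids by non-crossing trees and matchings.

McAlmon and Oh \cite{MO} determined the whole rank function. If $E$ is a union of $s$ disjoint cyclic intervals, each non-crossing partition of these intervals gives an upper bound on the rank of $E$, and they showed that one of the bounds is attained. This result has been applied to the facets of positroid polytopes \cite{OX} and to essential sets \cite{MZ}. Their proof, the only one we know in the literature, constructs a suitable basis. It starts from $s$ members of the Grassmann necklace, transforms each of them up to $s-1$ times by a procedure called morphing, and shows by a simultaneous induction that the resulting sets remain bases for as long as needed.

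In this paper we avoid constructing a basis. We keep the outer induction of \cite{MO}, in which either the one-block bound is attained or $E$ splits into smaller sets, but we read this alternative from the single exchanges of an \emph{arbitrary} basis with the most elements in $E$. The proof needs only the augmentation property of independent sets and one determinant identity. Its two lemmas are known facts, and we prove both: the first is the usual optimality test for a basis, and the second is da Silva's circuit--cocircuit condition, phrased for a fixed basis. Our contribution is the short passage from these facts to the rank formula.

Section 2 fixes the notation. Section 3 shows that an exchange outside a set splits its rank, and Section 4 deduces the theorem. Section 5, which is not part of the proof, expresses the bounds through the decorated permutation and shows that the formula characterizes positroids.

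\section{Background materials}

\subsection{Matroids}

Throughout, $\M$ is a matroid of rank $d\geq 1$ on $[n]=\{1,\ldots,n\}$. Loops and coloops are allowed. We abbreviate $X\cup\{x\}$ to $X+x$ and $X\setminus\{y\}$ to $X-y$. We will use the \newword{augmentation property} \cite{Oxley}: if $I$ and $J$ are independent and $|I|<|J|$, then $I+x$ is independent for some $x\in J\setminus I$.

For $X\subseteq[n]$, put
\[
\rk(X)=\max_B|B\cap X|,\qquad \minelts(X)=\min_B|B\cap X|,
\]
where $B$ runs over the bases. A basis \newword{maximizes} $X$ if it attains the maximum, and \newword{minimizes} $X$ if it attains the minimum. Since all bases have size $d$, minimizing $X$ is the same as maximizing $[n]\setminus X$.

\subsection{Positroids}

For a real $d\times n$ matrix and a $d$-subset $J$ of $[n]$, let $\Delta(J)$ be the minor on the columns $J$, taken in increasing order.

\begin{definition}
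The matroid $\M$ is a \newword{positroid} if there is a real $d\times n$ matrix such that $\Delta(J)>0$ when $J$ is a basis, and $\Delta(J)=0$ for all other $d$-subsets $J$.
\end{definition}

Our running example is the positroid of
\[
\begin{pmatrix}1&1&1&0&0&1&3\\0&0&0&1&0&-1&-2\\0&0&0&0&1&1&1\end{pmatrix}.
\]
Its bases are the $3$-subsets of $[7]$ having at most one element in $\{1,2,3\}$.

The minors of every matrix satisfy the classical \newword{three-term Pl\"ucker relation}: if $|S|=d-2$ and $p<q<r<t$ lie outside $S$, then
\begin{equation}\label{eq:plucker}
\Delta(Spr)\,\Delta(Sqt)=\Delta(Spq)\,\Delta(Srt)+\Delta(Spt)\,\Delta(Sqr),
\end{equation}
where $Spr$ stands for $S+p+r$. Place $1,\ldots,n$ clockwise on a circle, so that $p,q,r,t$ are the corners of a quadrilateral. The left side of \eqref{eq:plucker} then comes from the two diagonals, and the terms on the right come from the two pairs of opposite sides.

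The \newword{cyclic interval} $[a,b]$ consists of the elements met when going clockwise from $a$ to $b$, both included. We write $(b,a)$ for its complement, which may be empty. The next result is used only in Remark~\ref{rem:necklace} and Corollary~\ref{cor:converse}, and not in the proof of the main theorem.

\begin{theorem}[\cite{Postnikov,Oh}]\label{thm:oh}
The matroid $\M$ is a positroid if and only if its bases are exactly the $d$-subsets $J$ with $|J\cap X|\leq\rk(X)$ for all cyclic intervals $X$.
\end{theorem}

\section{Crossing exchanges}

In this section we fix a basis $B$ and look at the bases that differ from it in one element.

\begin{definition}
An \newword{exchange} of $B$, written $y\to x$, is a pair $y\in B$, $x\notin B$ such that $B-y+x$ is a basis. It \newword{enters} a set $X$ if $y\notin X$ and $x\in X$, and it \newword{leaves} $X$ if $y\in X$ and $x\notin X$. Two exchanges $y\to x$ and $y'\to x'$ \newword{cross} if one of $y',x'$ lies in $(y,x)$ and the other lies in $(x,y)$.
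\end{definition}

The first lemma holds in every matroid.

\begin{lemma}\label{lem:local}
The basis $B$ maximizes $X$ if and only if no exchange of $B$ enters $X$. It minimizes $X$ if and only if no exchange of $B$ leaves $X$.
\end{lemma}

\begin{proof}
An exchange entering $X$ gives a basis with more elements in $X$. Conversely, if $|B\cap X|<\rk(X)$, then $(B\cap X)+x$ is independent for some $x\in X\setminus B$. Augment this set to a basis using elements of $B$. The result is $B-y+x$ for some $y\in B\setminus X$, so $y\to x$ enters $X$. The second statement is the first one applied to $[n]\setminus X$.
\end{proof}

The second lemma is the only place where positivity is needed.

\begin{lemma}[Crossing property]\label{lem:cross}
Let $\M$ be a positroid. If two exchanges $y\to x$ and $y'\to x'$ of $B$ cross, then $y\to x'$ is also an exchange of $B$.
\end{lemma}

\begin{proof}
The chords $yx$ and $y'x'$ are the diagonals of a quadrilateral. So \eqref{eq:plucker}, with $S=B-y-y'$, reads
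\[
\Delta(Syx)\,\Delta(Sy'x')=\Delta(Syy')\,\Delta(Sxx')+\Delta(Sy'x)\,\Delta(Syx').
\]
The first term on the right is nonnegative. The second is positive, because $Sy'x=B-y+x$ and $Syx'=B-y'+x'$ are bases. Hence $\Delta(Sy'x')\neq0$, and $Sy'x'=B-y+x'$ is a basis.
\end{proof}

In the running example, the exchanges of $B=\{1,4,5\}$ are $1\to2$, $1\to3$, and all $y\to x$ with $y\in B$ and $x\in\{6,7\}$. The exchanges $4\to6$ and $5\to7$ cross, and $4\to7$ is indeed on the list.

Together, the two lemmas let us cut a set along a chord.

\begin{proposition}[Splitting property]\label{prop:split}
Let $\M$ be a positroid and let $B$ maximize $E$. Suppose that $y\to x$ is an exchange of $B$ with $x,y\notin E$, and put $E'=E\cap(y,x)$ and $E''=E\cap(x,y)$. Then $B$ maximizes both $E'$ and $E''$, and so
\[
\rk(E)=\rk(E')+\rk(E'').
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}, no exchange of $B$ enters $E$. Suppose that an exchange $y'\to x'$ enters $E'$. It does not enter $E$, so $y'\in E''$, and therefore it crosses $y\to x$. By Lemma~\ref{lem:cross}, $y\to x'$ is an exchange. But this exchange enters $E$, a contradiction. Thus $B$ maximizes $E'$ by Lemma~\ref{lem:local}, and the same argument applies to $E''$.
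\end{proof}

\begin{remark}
Lemma~\ref{lem:cross} is a form of the condition of da Silva \cite{daSilva}, which is derived from the signs of the three-term relations in \cite[Theorem 5.2]{ARW2}. Indeed, if $y\to x'$ were not an exchange, the circuit contained in $B+x'$ and the cocircuit contained in $([n]\setminus B)+y$ would be disjoint and would cross.
\end{remark}

\begin{remark}\label{rem:necklace}
The working definition of a positroid in \cite{MO} is by Grassmann necklaces, which amounts to the interval conditions of Theorem~\ref{thm:oh}. Lemma~\ref{lem:cross} follows just as quickly from that definition. Let $J=B-y+x'$, and let $X$ be a cyclic interval with $|J\cap X|>|B\cap X|$, so that $x'\in X$ and $y\notin X$. If $x\in X$, then $J$ has as many elements in $X$ as the basis $B-y+x$. If $x\notin X$, then $X$ lies on one side of the chord $yx$, so $y'\notin X$, and $J$ has as many elements in $X$ as the basis $B-y'+x'$. Hence $|J\cap X|\leq\rk(X)$ for every cyclic interval $X$.
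\end{remark}

\section{Rank of arbitrary sets}

We now set up the bounds of \cite{MO}. Write a nonempty set $E\subseteq[n]$ as $E_1\cup\cdots\cup E_s$, where the $E_i=[a_i,b_i]$ are disjoint cyclic intervals listed in clockwise order, with indices taken modulo $s$. The \newword{gaps} of $E$ are the sets $G_i=(b_i,a_{i+1})$. They partition the complement of $E$, and some of them may be empty. The \newword{natural rank bound} of $E$ is
\[
\nbd(E)=d-\sum_{i=1}^s\minelts(G_i).
\]
Every basis $B$ satisfies
\begin{equation}\label{eq:nbd}
|B\cap E|=d-\sum_{i=1}^s|B\cap G_i|\leq\nbd(E),
\end{equation}
with equality exactly when $B$ minimizes every gap.

\begin{definition}
A partition $\Pi$ of $[s]$ is \newword{non-crossing} if there are no $p<q<r<t$ with $p,r$ in one block and $q,t$ in another. For a block $T$, let $E|_T=\bigcup_{i\in T}E_i$, and put
\[
\nbd(E,\Pi)=\sum_{T\in\Pi}\nbd(E|_T).
\]
Here each $\nbd(E|_T)$ is computed from the gaps of $E|_T$.
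\end{definition}

Applying \eqref{eq:nbd} to each $E|_T$ and adding, we get $\rk(E)\leq\nbd(E,\Pi)$ for every $\Pi$. The theorem says that one of these inequalities is an equality.

\begin{theorem}[McAlmon and Oh \cite{MO}]\label{thm:rk}
Let $\M$ be a positroid and let $E=E_1\cup\cdots\cup E_s$ be as above. Then $\rk(E)=\nbd(E,\Pi)$ for some non-crossing partition $\Pi$ of $[s]$. Consequently, $\rk(E)$ is the minimum of $\nbd(E,\Pi)$ over all non-crossing partitions $\Pi$ of $[s]$.
\end{theorem}

\begin{proof}
We induct on $s$. Let $B$ be any basis that maximizes $E$. If $B$ minimizes every gap, then $\rk(E)=\nbd(E)$ by \eqref{eq:nbd}, and we take the partition with one block. This always happens when $s=1$, since the only gap is then the complement of $E$.

Otherwise, by Lemma~\ref{lem:local}, some exchange $y\to x$ of $B$ leaves a gap $G_i$. It cannot enter $E$, so $x$ lies in another gap $G_j$. Proposition~\ref{prop:split} gives $\rk(E)=\rk(E')+\rk(E'')$, where
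\[
E'=E_{i+1}\cup\cdots\cup E_j,\qquad E''=E_{j+1}\cup\cdots\cup E_i.
\]
Each of these sets consists of at least one and fewer than $s$ of the intervals. By induction, $\rk(E')=\nbd(E',\Pi')$ and $\rk(E'')=\nbd(E'',\Pi'')$ for some non-crossing partitions $\Pi'$ of $\{i+1,\ldots,j\}$ and $\Pi''$ of $\{j+1,\ldots,i\}$. These index sets are complementary cyclic intervals of $[s]$, so $\Pi=\Pi'\cup\Pi''$ is non-crossing, and $\rk(E)=\nbd(E,\Pi)$.
\end{proof}

For instance, take $E=\{1\}\cup\{3\}\cup\{5\}$ in the running example, with gaps $\{2\}$, $\{4\}$ and $\{6,7\}$. The basis $B=\{1,4,5\}$ maximizes $E$. Its exchange $4\to6$ leaves a gap, and cuts $E$ into $\{5\}$ and $\{1,3\}$. No exchange of $B$ leaves a gap of either piece. The proof therefore returns the partition $\{\{1,2\},\{3\}\}$ of the three intervals.

\section{Application}

For completeness we recall, following \cite{MO}, how the bounds are read from the decorated permutation. Let $<_a$ be the order $a<_a a+1<_a\cdots<_a a-1$ on $[n]$, and let $I_a$ be the basis chosen greedily in this order. The sequence $(I_1,\ldots,I_n)$ is the \newword{Grassmann necklace} of $\M$. By \cite[Section 16]{Postnikov}, it corresponds to a permutation $\pi$ of $[n]$ whose fixed points are the loops and the coloops, and which satisfies
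\[
I_a=\{x : x\text{ is not a loop and }x\leq_a\pi^{-1}(x)\}\qquad\text{for all }a\in[n].
\]
The \newword{decorated permutation} of $\M$ is $\pi$, together with the record of which fixed points are loops. Each non-loop $x$ has a \newword{CCW-arrow}, the cyclic interval $[x,\pi^{-1}(x)]$. Let $\ccw(X)$ be the number of non-loops whose CCW-arrow is contained in $X$.

Being greedy, $I_a$ maximizes $[a,b]$, so it minimizes $(b,a)$. The set $(b,a)$ is a final segment of the order $<_a$ and does not contain $a$. Hence a non-loop $x\in(b,a)$ belongs to $I_a$ exactly when its CCW-arrow is contained in $(b,a)$. This shows that $\minelts(G)=\ccw(G)$ for every gap $G$. A cyclic interval that avoids a set lies in a single gap of that set, so Theorem~\ref{thm:rk} takes the following form.

\begin{corollary}
In a positroid,
\[
\rk(E)=\min_\Pi\ \sum_{T\in\Pi}\Bigl(d-\ccw\bigl([n]\setminus E|_T\bigr)\Bigr),
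\]
where $\Pi$ runs over the non-crossing partitions of $[s]$.
\end{corollary}

The running example has $\pi=[2,3,6,7,1,4,5]$. Apart from two arrows covering all of $[7]$, its CCW-arrows are $[1,5]$, $[4,6]$, $[5,7]$, $[6,3]$ and $[7,4]$. For $E=\{1\}\cup\{3\}\cup\{5\}$ we get the following bounds.
\[
\begin{array}{c|ccccc}
\Pi&123&12\,|\,3&13\,|\,2&1\,|\,23&1\,|\,2\,|\,3\\ \hline
\nbd(E,\Pi)&3&1+1&3+1&1+3&1+1+1
\end{array}
\]
Thus $\rk(E)=2$, attained by the partition found in Section 4.

Finally, the bounds $\nbd(E,\Pi)$ are defined for any matroid on $[n]$, so one may ask when the formula holds.

\begin{corollary}\label{cor:converse}
A matroid on $[n]$ satisfies the conclusion of Theorem~\ref{thm:rk} for every nonempty $E$ if and only if it is a positroid.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:rk}. For the other, let $J$ be a $d$-subset with $|J\cap X|\leq\rk(X)$ for all cyclic intervals $X$. Taking complements gives $|J\cap G|\geq\minelts(G)$ for every gap $G$ of every set. So \eqref{eq:nbd} holds with $J$ in place of $B$, and $|J\cap E|\leq\nbd(E,\Pi)$ for all $E$ and $\Pi$. For $E=J$, the assumed formula gives $d\leq\rk(J)$, so $J$ is a basis. By Theorem~\ref{thm:oh}, the matroid is a positroid.
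\end{proof}

\end{document}
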